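\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Convexity of free waves from H\"older's inequality]{Convexity properties of free
Schr\"odinger waves from H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the convexity inequalities of Escauriaza, Kenig, Ponce and Vega for free
Schr\"odinger waves follow from H\"older's inequality, applied to a function that does not
depend on time. We also give a short proof of their description of the waves with Gaussian
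decay at two times.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The aim of this note is to give short, self-contained proofs of the two main theorems of
Escauriaza, Kenig, Ponce and Vega \cite{EKPV} on the decay of solutions of
\[
\partial_tu=i\Delta u,\quad x\in\Rn,\ t\in\R,\qquad u(0)=u_0 .
\]
We normalize the Fourier transform by
\[
\F f(\xi)=\widehat f(\xi)=(2\pi)^{-\frac n2}\int_{\Rn}e^{-ix\cdot\xi}f(x)\,dx,
\]
so that $u(t)=e^{it\Delta}u_0=\F^{-1}(e^{-it|\xi|^2}\widehat u_0)$. The subject starts
with Hardy's uncertainty principle \cite{Ha}:
\vskip.05in
(A) {\it A function with $f(x)=O(e^{-|x|^2/\beta^2})$ and
$\widehat f(\xi)=O(e^{-4|\xi|^2/\alpha^2})$ vanishes identically when $\alpha\beta<4$.}
\vskip.05in
For $f\in L^2(\Rn)$ and $t\ne0$, the explicit kernel of $e^{it\Delta}$ gives
\begin{equation}\label{kernel}
|e^{it\Delta}f(x)|=|2t|^{-\frac n2}
\left|\F\big(e^{i|\cdot|^2/4t}f\big)\left(\frac x{2t}\right)\right|,
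\end{equation}
and this turns (A) into a statement about the evolution:
\vskip.05in
(A$'$) {\it A free wave with $u(x,0)=O(e^{-|x|^2/\beta^2})$ and
$u(x,T)=O(e^{-|x|^2/\alpha^2})$ vanishes identically when $\alpha\beta<4T$.}
\vskip.05in
Versions of (A$'$) for equations with potentials were obtained in
\cite{EKPV06,EKPV08,EKPV10}; see \cite{FM} for a survey. They depend on controlling, at
intermediate times, a solution with Gaussian decay at two times. For free waves this
question is treated in \cite{EKPV}, where the qualitative answer is the following.

\begin{theorem}[\cite{EKPV}]\label{T1}
Let $u_0\in\mathcal S'(\Rn)$. Each of the conditions below implies all the others.
\begin{enumerate}
\item[$(i)$] $e^{it_j\Delta}u_0\in L^2(e^{a_j|x|^2}dx)$, $j=1,2$, for some real
$t_1\ne t_2$ and some $a_1,a_2>0$.
\item[$(ii)$] For some $b_1,b_2>0$, $u_0\in L^2(e^{b_1|x|^2}dx)$ and
$\widehat u_0\in L^2(e^{b_2|\xi|^2}d\xi)$.
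\item[$(iii)$] For each $t\ge0$ there is $\nu(t)>0$ with
$e^{it\Delta}u_0\in L^2(e^{\nu(t)|x|^2}dx)$.
\item[$(iv)$] Condition $(ii)$ holds for $e^{i\tau|x|^2}u_0$, for one (equivalently, for
every) $\tau\in\R$.
\item[$(v)$] $u_0$ extends to an entire function on $\Cn$, and there are $N,a,b>0$ with
$|u_0(x+iy)|\le Ne^{-a|x|^2+b|y|^2}$ for all $x,y\in\Rn$.
\item[$(vi)$] Condition $(v)$ holds for $\widehat u_0$.
\item[$(vii)$] $u_0=e^{\delta\Delta}h$, with $h\in L^2(e^{\epsilon|x|^2}dx)$ and
$\delta,\epsilon>0$.
\end{enumerate}
\end{theorem}

The quantitative answer, which is the central result of \cite{EKPV}, consists of four
inequalities. We set $\|f\|_2=+\infty$ when $f$ is not an $L^2$ function, so no finiteness
hypothesis is needed. A factor raised to the power $0$ is read as $1$.

\begin{theorem}[\cite{EKPV}]\label{T2}
Let $u_0\in\mathcal S'(\Rn)$, $u(t)=e^{it\Delta}u_0$, $\alpha,\beta,T>0$ and
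$\lambda\in\Rn$. Put
\[
\theta=\frac{\beta(T-t)}{T(\alpha t+\beta)},\qquad \mu=\frac{\beta}{\alpha t+\beta}.
\]
Then
\begin{align}
\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}u(t)\|_2
&\le\|e^{\frac{\lambda\cdot x}{\beta}}u_0\|_2^{\theta}\,
\|e^{\frac{\lambda\cdot x}{\alpha T+\beta}}u(T)\|_2^{1-\theta},&&0\le t\le T,\label{L1}\\
\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}u(t)\|_2
&\le\|e^{\frac{\lambda\cdot x}{\beta}}u_0\|_2^{\mu}\,
\|e^{\frac{2\lambda\cdot\xi}{\alpha}}\widehat u_0\|_2^{1-\mu},&&t\ge0,\label{L2}\\
\|e^{\frac{|x|^2}{(\alpha t+\beta)^2}}u(t)\|_2
&\le\|e^{\frac{|x|^2}{\beta^2}}u_0\|_2^{\theta}\,
\|e^{\frac{|x|^2}{(\alpha T+\beta)^2}}u(T)\|_2^{1-\theta},&&0\le t\le T,\label{G1}\\
\|e^{\frac{|x|^2}{(\alpha t+\beta)^2}}u(t)\|_2
&\le\|e^{\frac{|x|^2}{\beta^2}}u_0\|_2^{\mu}\,
\|e^{\frac{4|\xi|^2}{\alpha^2}}\widehat u_0\|_2^{1-\mu},&&t\ge0.\label{G2}
\end{align}
\end{theorem}

In \cite{EKPV}, \eqref{L1} is derived from an abstract identity for a frequency function
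and a commutator calculation. To justify that calculation one must know beforehand that the
solution decays at the intermediate times, and this is taken from \cite{EKPV06}. Then
\eqref{L2} is deduced by means of the Appell transformation. A second route to \eqref{G1},
which allows potentials, is given in \cite{EKPV08}. It uses the same abstract identity and
the Appell transformation, together with a parabolic regularization and approximations of
the weight.

The proof given here uses none of these tools. Its point is that \emph{there is a function
$w$, independent of $t$, such that}
\[
\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}u(t)\|_2
=\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}w\|_2
\qquad\text{and}\qquad
\|e^{\frac{2\lambda\cdot\xi}{\alpha}}\widehat u_0\|_2=\|w\|_2 .
\]
When $u$ is entire in $x$, this function is $w(x)=u(x-2i\lambda/\alpha,-\beta/\alpha)$, a
complex translate of the solution at the time when $\alpha t+\beta$ vanishes. Both
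\eqref{L1} and \eqref{L2} are then H\"older's inequality for $w$, and the decay at
intermediate times comes out as a conclusion.

The formula behind these identities is Galilean invariance with an imaginary velocity. The
link it provides between exponential weights and complex translations is classical in the
study of analytic smoothing; see Hayashi and Saitoh \cite{HS} and Ozawa and Yamauchi
\cite{OY}. What we add is the observation that, for the weights in Theorem \ref{T2}, the
translation is the same at all times. We have not found this used in the literature. The
passage from linear to Gaussian weights by averaging in $\lambda$ is that of \cite{EKPV}.

For Theorem \ref{T1}, the argument of \cite{EKPV} relies on Theorem \ref{T2} and on a
result of Phragm\'en--Lindel\"of type quoted from \cite{StSh}. We need neither. The main
step is the equivalence of $(ii)$ and $(v)$, a known description of a Gelfand--Shilov space
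\cite{GS,CCK}. We prove it in full by localizing with a Gaussian window, a standard device
of time-frequency analysis (compare \cite{GZ} and \cite[Proposition 5.7]{CGPT}). The use of
\eqref{kernel} for $(i)$, and the choice of $h$ in $(vii)$, follow \cite{EKPV}.

Both theorems are proved in Section \ref{S:2}. Section \ref{S:3}, which the proofs do not
use, records two further consequences of the identities above.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:2}

We write $z^2=z_1^2+\dots+z_n^2$ for $z\in\Cn$. In order to take Fourier transforms of
functions that may grow exponentially, we test them against Gaussians. (Test functions of a
similar kind are proposed in \cite[Remark 3]{EKPV}.)

Let $\G$ be the linear span of the functions $e^{-s|x|^2+\zeta\cdot x}$, with
$\operatorname{Re}s>0$ and $\zeta\in\Cn$, and let $\G'$ be the space of all linear forms on
$\G$. No topology is needed. The operators $\F^{\pm1}$ and the multiplications by
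$e^{a\cdot x}$ and $e^{ir|x|^2}$, where $a\in\Rn$ and $r\in\R$, are bijections of $\G$, and
each is its own transpose for the pairing $\int fg$. They therefore extend to bijections of
$\G'$ by $\langle Af,\phi\rangle=\langle f,A\phi\rangle$. By transposition, \emph{an
identity between products of these operators that holds on $\G$ also holds on $\G'$.}

Suppose that $f$ is a distribution and that $e^{-\epsilon|x|^2}f$ is tempered for every
$\epsilon>0$. Then $f$ acts on $\G$. It is determined by this action, because the numbers
$\langle f,e^{-|x|^2-ix\cdot\xi}\rangle$ give the Fourier transform of $e^{-|x|^2}f$. Thus
$\G'$ contains all the spaces $e^{a\cdot x}\mathcal S'$. On them the extended
multiplications are the usual ones, and so is $\F$ on $\mathcal S'$. We put $\|f\|_2=+\infty$ for
$f\in\G'\setminus L^2$. The operators $\F$, $e^{ir|x|^2}$ and $e^{ir\Delta}$ are bijections
of $\G'$ and unitary on $L^2$, so they preserve $\|\cdot\|_2$ on all of $\G'$.

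\begin{lemma}\label{freeze}
Let $u_0\in\G'$, $u(t)=e^{it\Delta}u_0$, $\alpha>0$, $\beta\in\R$ and $\lambda\in\Rn$.
Define $w\in\G'$ by
\[
\widehat w=e^{(2\lambda\cdot\xi+i\beta|\xi|^2)/\alpha}\,\widehat u_0 .
\]
Then $\|e^{\frac{2\lambda\cdot\xi}{\alpha}}\widehat u_0\|_2=\|w\|_2$ and, for every real $t$
with $\alpha t+\beta\ne0$,
\begin{equation}\label{key}
\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}u(t)\|_2
=\|e^{\frac{\lambda\cdot x}{\alpha t+\beta}}w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is Plancherel's theorem. For the second, put
$a=\lambda/(\alpha t+\beta)$ and $r=t+\beta/\alpha$. Since $ra=\lambda/\alpha$,
\[
w=\F^{-1}m\,\F u(t),\qquad\text{where}\quad m(\xi)=e^{2ra\cdot\xi+ir\xi^2}.
\]
For $\phi\in\G$ we have $\F(e^{a\cdot x}\phi)(\xi)=\widehat\phi(\xi+ia)$, while
$m(\xi+ia)=e^{ir|a|^2}e^{ir|\xi|^2}$. Hence
\[
e^{a\cdot x}\,\F^{-1}m\,\F=e^{ir|a|^2}\,e^{-ir\Delta}\,e^{a\cdot x}
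\]
on $\G$, and so on $\G'$. Apply both sides to $u(t)$ and take norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $u_0\ne0$ and, in each inequality, that both exponents are positive and
both norms on the right are finite. Otherwise there is nothing to prove.

Consider \eqref{L1} and \eqref{L2}. By \eqref{key} at $t=0$,
$e^{\lambda\cdot x/\beta}w\in L^2$, so $w$ is a function. H\"older's inequality gives
\begin{equation}\label{holder}
\|e^{(\kappa a_0+(1-\kappa)a_1)\cdot x}w\|_2
\le\|e^{a_0\cdot x}w\|_2^{\kappa}\,\|e^{a_1\cdot x}w\|_2^{1-\kappa}
\end{equation}
for $a_0,a_1\in\Rn$ and $0<\kappa<1$. Now
\begin{equation}\label{convex}
\frac{\lambda}{\alpha t+\beta}
=\theta\,\frac\lambda\beta+(1-\theta)\,\frac{\lambda}{\alpha T+\beta}
=\mu\,\frac\lambda\beta+(1-\mu)\cdot0 .
\end{equation}
By Lemma \ref{freeze}, these two cases of \eqref{holder} are exactly \eqref{L1} and
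\eqref{L2}.

In \eqref{G1} and \eqref{G2} we have $u_0\in L^2$, so $u(t)$ and $\widehat u_0$ are
functions. Let $d\sigma=(2\pi)^{-n/2}e^{-|\lambda|^2/2}d\lambda$. For a measurable $f$ and a
real $\gamma\ne0$, Tonelli's theorem gives
\begin{equation}\label{average}
\int_{\Rn}\|e^{\frac{\lambda\cdot x}{\gamma}}f\|_2^2\,d\sigma(\lambda)
=\|e^{\frac{|x|^2}{\gamma^2}}f\|_2^2 .
\end{equation}
Square \eqref{L1} and \eqref{L2}, integrate them against $d\sigma$, and apply H\"older's
inequality in $\lambda$ to the right-hand sides. By \eqref{average}, the results are
the squares of \eqref{G1} and \eqref{G2}.
\end{proof}

We turn to Theorem \ref{T1}. Say that $f$ has \emph{Gaussian decay} if
$f\in L^2(e^{\epsilon|x|^2}dx)$ for some $\epsilon>0$, and let $\E$ be the class of
functions satisfying $(v)$. If $f$ has Gaussian decay and $k>0$, then for all small $c>0$
\begin{equation}\label{conv}
\int_{\Rn}|f(y)|\,e^{-k|x-y|^2}dy\le Ce^{-c|x|^2},\qquad x\in\Rn .
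\end{equation}
Indeed, $c|x|^2\le2c|y|^2+2c|x-y|^2$, and for small $c$ we have $2c\le k$ and, by the
Cauchy--Schwarz inequality, $e^{2c|y|^2}f\in L^1$.

\begin{lemma}\label{class}
A function $f$ belongs to $\E$ if and only if $f$ and $\widehat f$ have Gaussian decay.
\end{lemma}

\begin{proof}
Let $f\in\E$, with constants $N,a,b$. Clearly $f$ has Gaussian decay. By Cauchy's theorem
in each variable, the integral defining $\widehat f(\xi)$ can be moved to $\Rn+iy$. Hence
$|\widehat f(\xi)|\le Ce^{y\cdot\xi+b|y|^2}$, which equals $Ce^{-|\xi|^2/4b}$ when
$y=-\xi/2b$.

Conversely, let $f$ and $\widehat f$ have Gaussian decay. The inversion formula extends $f$
to an entire function. For $x\in\Rn$ put $f_x(z)=e^{-(z-x)^2/2}f(z)$. We bound
$\widehat{f_x}$ in two ways, first from its definition and then as a convolution:
\[
|\widehat{f_x}(\xi)|\le\int|f(y)|\,e^{-\frac{|x-y|^2}2}dy,\qquad
|\widehat{f_x}(\xi)|\le\int|\widehat f(\eta)|\,e^{-\frac{|\xi-\eta|^2}2}d\eta .
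\]
Apply \eqref{conv} to both bounds and take the geometric mean. This gives
\[
|\widehat{f_x}(\xi)|\le Ce^{-c|x|^2-c|\xi|^2},
\]
with $C,c>0$ independent of $x$ and $\xi$. The formula
$f_x(z)=(2\pi)^{-n/2}\int e^{iz\cdot\xi}\widehat{f_x}(\xi)\,d\xi$ holds on $\Cn$, since both
sides are entire. At $z=x+iy$ it yields
\[
e^{\frac{|y|^2}2}|f(x+iy)|\le Ce^{-c|x|^2}\int e^{-y\cdot\xi-c|\xi|^2}d\xi
=C'e^{-c|x|^2+\frac{|y|^2}{4c}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{class}, $\F$ maps $\E$ onto itself. So does multiplication by
$e^{i\tau|x|^2}$, $\tau\in\R$, because
\[
|e^{i\tau(x+iy)^2}|=e^{-2\tau x\cdot y}\le e^{\frac a2|x|^2+\frac{2\tau^2}a|y|^2}.
\]
Therefore so does $e^{it\Delta}$. It follows that $(ii)$, $(iv)$, $(v)$ and $(vi)$ all say
that $u_0\in\E$, and that they imply $(iii)$. Clearly $(iii)$ implies $(i)$.

Assume $(i)$, and put $g=e^{i|x|^2/4(t_2-t_1)}e^{it_1\Delta}u_0$. Then $g$ has Gaussian
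decay, and by \eqref{kernel} so does $\widehat g$. Thus $g\in\E$, and hence $u_0\in\E$.

Assume $(vi)$, with constants $N,a,b$, and take $0<\delta<a$. Then
$e^{\delta\xi^2}\widehat u_0$ is in $\E$, so it equals $\widehat h$ for some $h\in\E$. This
is $(vii)$. Finally, assume $(vii)$. Then $u_0$ is the convolution of $h$ with a Gaussian,
so it has Gaussian decay by \eqref{conv}. Also $e^{\delta|\xi|^2}\widehat u_0=\widehat h$ is
in $L^2$. This is $(ii)$.
\end{proof}

\section{Further results}\label{S:3}

\subsection{The case of equality}
Since Lemma \ref{freeze} is an identity, the only loss in \eqref{L1} and \eqref{L2} occurs
in \eqref{holder}.

\begin{corollary}
In Theorem \ref{T2}, let $u_0\ne0$, $\lambda\ne0$ and $0<t<T$. Then each of the inequalities
\eqref{L1}--\eqref{G2} is strict whenever its right-hand side is finite.
\end{corollary}

\begin{proof}
In both applications of \eqref{holder} we have $a_0\ne a_1$. Equality would make
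$e^{a_0\cdot x}|w|$ and $e^{a_1\cdot x}|w|$ proportional. Then $w$ would vanish almost
everywhere outside a hyperplane, so $w=0$ and $u_0=0$. This settles \eqref{L1} and
\eqref{L2}. If the right-hand side of \eqref{G1} or \eqref{G2} is finite, the inequality
being averaged has a finite right-hand side and is strict for every $\lambda\neq0$. Its
average, which is finite, is therefore strict as well.
\end{proof}

\subsection{Times outside the interval}
Lemma \ref{freeze} allows $\alpha t+\beta$ to change sign. This gives an explicit form of
the implications from $(i)$ to $(ii)$ and $(iii)$.

\begin{corollary}
Let $A,B,T>0$ and $u(t)=e^{it\Delta}u_0$. Assume that
\[
M_0=\|e^{|x|^2/A^2}u_0\|_2\qquad\text{and}\qquad M_1=\|e^{|x|^2/B^2}u(T)\|_2
\]
are finite. Then
\[
\|e^{\frac{4T^2|\xi|^2}{(A+B)^2}}\widehat u_0\|_2\le M_0^{\frac A{A+B}}M_1^{\frac B{A+B}}.
\]
Moreover, if $t\notin[0,T]$, $\gamma=(A|T-t|+B|t|)/T$ and $\kappa=A|T-t|/(T\gamma)$, then
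\[
\|e^{|x|^2/\gamma^2}u(t)\|_2\le M_0^{\kappa}M_1^{1-\kappa}.
\]
\end{corollary}

\begin{proof}
Use Lemma \ref{freeze} with $\beta=-A$ and $\alpha=(A+B)/T$, so that $\alpha T+\beta=B$. For
the first estimate, apply \eqref{holder} to
\[
0=\frac A{A+B}\cdot\frac{\lambda}{-A}+\frac B{A+B}\cdot\frac\lambda B .
\]
For the second, note that $|\alpha t+\beta|=\gamma$, and that the first equality in
\eqref{convex} holds with $\theta=\kappa\in(0,1)$; apply \eqref{holder} to it. In both
cases, conclude by averaging in $\lambda$ with \eqref{average}.
\end{proof}

\subsection{Final remarks}
The other weights and the products of solutions considered in \cite[Section 3]{EKPV} are
treated there starting from Theorem \ref{T2}, so they too no longer depend on a commutator
calculation. On the other hand, Lemma \ref{freeze} uses the explicit symbol of the free
group. It does not replace the arguments of \cite{EKPV08,EKPV10} for equations with a
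potential.

\end{document}
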